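\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assnot}[thm]{Assumption / Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ram}{\mathfrak R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
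\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\title[The vector bundle associated with a Galois covering]{Ampleness and splitting of the vector bundle associated with a Galois covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:Y\to X$ be a Galois covering of complex projective manifolds whose ramification divisor has nef components. We prove that the associated vector bundle $\sE_f$ is ample if and only if every non-trivial intermediate covering of $X$ has ample ramification divisor. This follows from a two-sided estimate along curves that holds for all Galois coverings.

Aprodu, Kebekus and Peternell gave a sufficient condition for the ampleness of $\sE_f$. We show that in dimension at least three their condition forces $f$ to come from a complex reflection group, and $\sE_f$ to be a direct sum of ample line bundles. Examples show that the nefness assumption and the bound on the dimension are needed. An appendix gives an ampleness criterion for arbitrary coverings.
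\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem on branched coverings $f:Y\to X$ of complex projective manifolds is to decide when the vector bundle $\sE_f=(f_*\sO_Y/\sO_X)^*$ is ample. Lazarsfeld proved that it always is when $X=\bP_n$, and deduced a theorem of Barth type \cite{Laz80}. Over a curve, $\sE_f$ is ample exactly when $f$ has no non-trivial \'etale subcovering \cite[Thm.~2.1]{PS00}. Over a general base, $\sE_f$ is nef on curves that are not contained in the branch locus, again by Lazarsfeld, see \cite[Thm.~1.2]{PS04}, but it need not be nef. For Galois coverings, Aprodu, Kebekus and Peternell \cite[Thm.~1.1]{AKP08} gave the following sufficient condition for ampleness.
\begin{itemize}
\item[$(*)$] The covering $f$ does not factor through a non-trivial \'etale covering of $X$, and each irreducible component of its ramification divisor is ample.
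\end{itemize}
To our knowledge, this has remained the best general result on the ampleness of $\sE_f$ for Galois coverings. We improve both its hypothesis and its conclusion.

\subsection{A necessary and sufficient condition}

Let $G$ be the Galois group. The \emph{inertia group} $I_R\subset G$ of a component $R$ of the ramification divisor consists of the elements that fix $R$ pointwise.

\begin{thm}[cf.~Theorem~\ref{thm:isotypic} and Corollary~\ref{cor:closure}]\label{thm:A}
Let $f:Y\to X$ be a Galois covering of projective manifolds with group $G\ne 1$. Assume that the components of the ramification divisor are nef. Then $\sE_f$ is nef, and the following are equivalent.
\begin{enumerate}
\item The bundle $\sE_f$ is ample.
\item For every proper subgroup $K\subset G$, the ramification divisor of $Y/K\to X$ is ample.
\item For every non-zero class $\gamma\in\overline{NE}(Y)$, the groups $I_R$ with $R\cdot\gamma>0$ generate~$G$. \qed
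\end{enumerate}
\end{thm}

Condition $(*)$ says that the groups $I_R$ generate $G$ and that $R\cdot\gamma>0$ for all $R$ and $\gamma$, so it is a special case of (3). In the theorem, no component needs to be ample or even big. The nefness assertion appears in \cite[Prop.~6.10]{AKP08} for reduced ramification divisors.

The criterion holds for each isotypic summand of $\sE_f$ separately. It therefore extends to non-Galois coverings whose Galois closure is smooth with nef ramification components. It is a consequence of Theorem~\ref{thm:estimate}, which has no positivity hypothesis. That theorem bounds the minimal degree of a quotient of $\sE_f$ on a curve from above and from below, also when the curve lies in the branch locus.

The components of $Y\times_XY$ are the basic tool in \cite{AKP08}, and also in the work of Biswas--Parameswaran \cite{BP21} and Patel--Weissmann \cite{PW26} on genuinely ramified coverings. We combine this idea with divided differences, as in \cite{Che55,Dem73}. No result of \cite{AKP08} is used, see Remark~\ref{rem:gap}.

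\subsection{The splitting theorem}

In dimension at least three, condition $(*)$ determines the structure of the covering.

\begin{thm}[cf.~Theorem~\ref{thm:structure} and Corollary~\ref{cor:split}]\label{thm:B}
Let $f:Y\to X$ be a Galois covering of projective manifolds that satisfies $(*)$. Assume that $\dim Y\ge3$, or that $\dim Y=2$ and $\rho(Y)=\rho(X)$. Then $\sE_f$ is a direct sum of ample line bundles.

Moreover, there are a finite complex reflection group $W\subset\GL(V)$ and a central subgroup $Z\subset W$ such that $G\cong W/Z$ and such that $f$ is, Zariski-locally on $X$, a pull-back of $V/Z\to V/W$. \qed
\end{thm}

In particular, $\sE_f$ is Nakano positive. The summands and their multiplicities are read off from the degrees of $W$. For abelian $G$, the splitting into line bundles is the eigensheaf decomposition that underlies Pardini's theory \cite{Par91}. For other groups the eigensheaves have higher rank; see \cite{CP16} for the dihedral case. The algebraic part of our proof is a form of Chevalley's argument \cite{Che55}, which was extended to generalized reflections by Hochster--Eagon \cite{HE71} and Avramov \cite{Avr82}. Jiang and Luo \cite{JL26} recently used reflection groups on Cox rings to study Galois endomorphisms. In particular, they settled the Galois case of \cite[Conj.~1.2]{AKP08}.

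\subsection{Limits of the results}

One might hope that the equivalence of (1) and (2) in Theorem~\ref{thm:A} holds for all Galois coverings. Example~\ref{ex:nonnef} disproves this. If some components are not nef, we obtain a necessary and sufficient condition in Corollary~\ref{cor:general}, but it is not purely numerical. Example~\ref{ex:surface} shows that the splitting in Theorem~\ref{thm:B} fails for surfaces in general.

Appendix~\ref{sec:app} contains a criterion for arbitrary coverings. It shows that $(*)$ implies ampleness without the Galois assumption in degree at most three. This fails in degree four, see Example~\ref{ex:quartic}.

\section{Notation and general facts}

We work over $\bC$. A covering is a finite surjective morphism, and manifolds are connected. A reflection is a linear map of finite order whose fixed space is a hyperplane, called its mirror. The following setup is in force until the end of Section~\ref{sec:split}.

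\begin{assnot}
Let $f:Y\to X$ be a Galois covering of projective manifolds of dimension $n\ge1$, with group $G\ne1$. Write its ramification divisor as
\[
\ram=\sum_R(e_R-1)R,\qquad e_R=|I_R|.
\]
The word \emph{component} and the letter $R$ refer to irreducible components of $\ram$. For a subgroup $K\subset G$, set
\[
\ram_K:=\sum_R\bigl(e_R-|I_R\cap K|\bigr)R.
\]
This is the pull-back to $Y$ of the ramification divisor of $Y/K\to X$. The latter is $\bQ$-Cartier, and it is ample if and only if $\ram_K$ is.

For an irreducible representation $U$ of $G$, let $\sA_U\subset f_*\sO_Y$ be the $U$-isotypic summand and set $\sE_U:=\sA_U^*$. Then $\sE_f$ is the sum of the $\sE_U$ with $U$ non-trivial.
\end{assnot}

\begin{fact}[\cite{Che55,LT09}]\label{fact:refl}
Let $W\subset\GL(V)$ be a finite group. Then $V/W$ is smooth if and only if $W$ is generated by reflections. In this case, $\bC[V]$ is free of rank $|W|$ over $\bC[V]^W$, which is a polynomial ring on homogeneous generators of degrees $d_i$. The coinvariant algebra $\bC[V]_W$, that is, the quotient of $\bC[V]$ by the ideal generated by these generators, is the regular representation of $W$. Its Poincar\'e polynomial is $\prod_i(1+t+\dots+t^{d_i-1})$, and its top degree is the number of reflections in $W$. Finally, $W$ is a product of irreducible reflection groups acting on the summands of a decomposition of $V/V^W$.
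\end{fact}

By Cartan's lemma, the stabilizer $G_y$ of a point $y\in Y$ acts linearly in suitable analytic coordinates. Since $X$ is smooth, $G_y$ is a reflection group, and its mirrors are the germs of the components through $y$. We will use the following consequences.
\begin{itemize}
\item The group $I_R$ is cyclic and acts faithfully on the conormal bundle of $R$. The divisor $R$ is a connected component of the fixed locus of $I_R$, hence smooth.
\item The group $G_y$ is generated by the $I_R$ with $y\in R$.
\item The covering $f$ has no non-trivial \'etale subcovering if and only if the $I_R$ generate $G$.
\end{itemize}

A \emph{test curve} is a non-constant morphism $c$ from a smooth connected projective curve $C$ to a projective scheme. We write $L\cdot c=\deg c^*L$.

\begin{fact}[Barton--Kleiman, {\cite[Prop.~6.1.18]{Laz04}}]\label{fact:barton}
Let $\sE$ be a vector bundle and $A$ an ample divisor on a projective scheme. Then $\sE$ is nef if and only if, for all test curves $c$, every quotient line bundle $M$ of $c^*\sE$ has $\deg M\ge0$. It is ample if and only if there is an $\varepsilon>0$ such that $\deg M\ge\varepsilon A\cdot c$ for all such $c$ and $M$.
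\end{fact}

Nefness and ampleness of a bundle on $X$ can be checked after pull-back to $Y$.

\part*{Positivity of the associated bundle}

\section{The associated bundle along a curve}

\subsection{Statement of the estimate}

\begin{notation}
For a test curve $c:C\to Y$, let $\delta_U(c)$ be the smallest degree of a quotient line bundle of $c^*f^*\sE_U$. For a subgroup $K\subset G$, set
\[
m_K(c):=\max\bigl(\{0\}\cup\{R\cdot c\mid I_R\not\subset K\}\bigr).
\]
The negativity of the components along $c$ is measured by
\[
\nu(c):=\sum_R(e_R-1)\max\{0,-R\cdot c\}.
\]
\end{notation}

\begin{thm}\label{thm:estimate}
For every irreducible representation $U$ and every test curve $c:C\to Y$,
\[
\min_K\,m_K(c)-\nu(c)\ \le\ \delta_U(c)\ \le\ \min_K\,(\ram_K\cdot c)+\nu(c),
\]
where $K$ runs through the subgroups of $G$ with $U^K\ne0$.
\end{thm}

\subsection{The thickened graph}

Fix $c$, and let $H:=\{g\in G\mid g\circ c=c\}$. Consider the schemes
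\[
\widehat\Gamma:=C\times_{Y/H}Y\ \subset\ Y_C:=C\times_XY\ \subset\ C\times Y,
\]
with projections $p$ to $C$ and $q$ to $Y$. If $L$ is a line bundle on $Y$, then the locally free sheaf $c^*f^*f_*L$ is the direct image of $q^*L|_{Y_C}$. Restriction to $\widehat\Gamma$ thus defines a map
\[
c^*f^*f_*L\longrightarrow\sP(L):=p_*\bigl(q^*L|_{\widehat\Gamma}\bigr),
\]
which is compatible with $\sO_Y$-linear maps of line bundles.

The irreducible components of $Y_C$ are the graphs of the maps $g\circ c$, and $G$ permutes them transitively. The scheme $\widehat\Gamma$ is supported on the graph $\Gamma$ of $c$. For general $t\in C$ we have $G_{c(t)}=H$, so $Y/H\to X$ is \'etale at the image of $c(t)$. It follows that $\widehat\Gamma$ and $Y_C$ agree, as schemes, near the general point of $\Gamma$.

\begin{lem}\label{lem:filtration}
The sheaf $\sP(L)$ has a filtration whose quotients are line bundles of degree at most $L\cdot c+\nu(c)$.
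\end{lem}

\begin{proof}
The group $H$ is the stabilizer of a general point of $c(C)$, so it is a reflection group. Write $H=H_1\times\dots\times H_l$, where $H_j\subset\GL(N_j)$ is irreducible. The $N_j$ are non-trivial and pairwise non-isomorphic representations of $H$. The isotypic decomposition of $c^*\Omega_Y$ therefore has the form
\[
c^*\Omega_Y=(c^*\Omega_Y)^H\oplus\bigoplus_jN_j^*\otimes\sL_j,
\]
with line bundles $\sL_j$ on $C$.

The conormal bundle of $\Gamma$ in $C\times Y$ is $c^*\Omega_Y$. Hence there is a natural surjection from $\Sym(c^*\Omega_Y)$ onto the graded algebra $\operatorname{gr}\sO_{\widehat\Gamma}$ associated with the ideal of $\Gamma$. To find its kernel, take any $t\in C$ and linearize the action of $H$ at $c(t)$. Locally we have $Y=F\times N$ and $Y/H=F\times N/H$, where $N=\bigoplus N_j$ and $H$ acts trivially on $F$. The curve $c$ maps into $F\times\{0\}$. Near $t$, this identifies $\widehat\Gamma$ with $C\times\Spec\bC[N]_H$. The kernel is thus generated by the $H$-invariants of positive degree, and globally
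\begin{equation}\label{eq:gr}
\operatorname{gr}\sO_{\widehat\Gamma}\cong\bigotimes_j\ \bigoplus_{k=0}^{n_j}\bigl(\bC[N_j]_{H_j}\bigr)_k\otimes\sL_j^{k},
\end{equation}
where $n_j$ is the number of reflections in $H_j$.

The mirrors of $H$ correspond bijectively to the components $R$ that contain $c(C)$. Suppose that $R$ corresponds to a mirror of $H_j$. The part of $c^*\Omega_Y$ on which $I_R$ acts non-trivially is the conormal line bundle $c^*\sO_Y(-R)$, and it is also isomorphic to $\sL_j$. So $\deg\sL_j=-R\cdot c$. Further, $n_j$ is the sum of the numbers $e_R-1$ over these $R$. Components that do not contain $c(C)$ satisfy $R\cdot c\ge0$. Consequently, every line bundle in \eqref{eq:gr} has degree at most
\[
\sum_jn_j\max\{0,\deg\sL_j\}=\nu(c).
\]
The quotients of $\sP(L)$ by the powers of the ideal of $\Gamma$ are obtained from \eqref{eq:gr} by tensoring with $c^*L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

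\subsubsection*{Step 1: The lower bound}
Let $M$ be a quotient line bundle of $c^*f^*\sE_U$. The $G$-module
\[
S:=H^0\bigl(C,\,M\otimes c^*f^*\sA_U\bigr)
\]
is non-zero, and it is a sum of copies of $U$. Consider the restriction map
\[
\lambda:S\to H^0\bigl(C,\,M\otimes\sP(\sO_Y)\bigr).
\]
If $\lambda(gv)=0$ for all $g\in G$, then $v$ vanishes in the local rings at all generic points of $Y_C$, so $v=0$. Hence $\lambda\ne0$, and Lemma~\ref{lem:filtration} gives $\deg M+\nu(c)\ge0$.

Let $R$ be a component with $R\cdot c>\deg M+\nu(c)$, and let $s\in I_R$. Since $s$ fixes $R$ pointwise, the $\sO_X$-linear endomorphism $1-s$ of $f_*\sO_Y$ factors as
\[
f_*\sO_Y\to f_*\sO_Y(-R)\hookrightarrow f_*\sO_Y.
\]
Therefore $\lambda\circ(1-s)$ factors through $H^0\bigl(C,M\otimes\sP(\sO_Y(-R))\bigr)$. This space is zero by Lemma~\ref{lem:filtration}, so $\lambda\circ s=\lambda$.

Let $K$ be the subgroup generated by the inertia groups of all such components. Then $\lambda$ is a non-zero $K$-invariant linear map on a sum of copies of $U$, and so $U^K\ne0$. By construction, $m_K(c)\le\deg M+\nu(c)$. This is the lower bound.

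\subsubsection*{Step 2: The upper bound}
Let $K$ be a subgroup with $U^K\ne0$. The trace pairing gives a $G$-equivariant isomorphism $(f_*\sO_Y)^*\cong f_*\sO_Y(\ram)$, where $G$ acts on the right hand side as on rational functions. It identifies $\sE_U$ with the $U^*$-isotypic summand.

The order of a $K$-invariant rational function along $R$ is a multiple of $|I_R\cap K|$. If it is larger than $-e_R$, then it is at least $-e_R+|I_R\cap K|$. Averaging over $K$ therefore maps $f_*\sO_Y(\ram)$ into $f_*\sO_Y(\ram_K)$. We obtain maps
\[
c^*f^*\sE_U\xrightarrow{\ \alpha\ }\sP\bigl(\sO_Y(\ram_K)\bigr)\xrightarrow{\ \beta\ }\sP\bigl(\sO_Y(\ram)\bigr),
\]
where $\alpha$ is averaging followed by restriction, and $\beta$ is induced by $\ram_K\le\ram$.

We claim that $\beta\circ\alpha\ne0$. Let $t\in C$ be general, and set $y=c(t)$. The fiber of $f_*\sO_Y(\ram)$ at $f(y)$ is a direct sum, with one summand for each point of the orbit $Gy$. The summand at $y$ is the fiber of $\sP(\sO_Y(\ram))$ at $t$. It is dual to the coinvariant algebra of $H=G_y$, hence isomorphic to $\bC[H]$. We may thus identify the whole fiber with the induced module $\bC[G]$, in such a way that restriction to $\widehat\Gamma$ becomes the projection $\bC[G]\to\bC[H]$.

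Let $\epsilon_K\in\bC[G]$ be the averaging idempotent of $K$, and let $\epsilon$ be the central idempotent of $U^*$. The element $\epsilon_K\epsilon$ is $K$-invariant and lies in the fiber of $\sE_U$. Its coefficient at $1\in G$ is its trace on $\bC[G]$ divided by $|G|$, that is,
\[
\frac{\dim U\cdot\dim U^K}{|G|}\ne0.
\]
This proves the claim.

In particular, $\alpha\ne0$. By Lemma~\ref{lem:filtration}, the bundle $c^*f^*\sE_U$ has a non-zero map to a line bundle of degree at most $\ram_K\cdot c+\nu(c)$. The image of this map is the required quotient. \qed

\begin{rem}\label{rem:gap}
The argument in the first version of \cite[Sect.~6]{AKP08} removes the graphs of the elements of $G$ from $Y\times_XY$ one at a time. It requires any two graphs to meet in a divisor or not at all, and the partial unions to be flat over $Y$. Both properties can fail. For the covering $(x,y)\mapsto(x^2,y^2)$, the graphs of $\mathrm{id}$ and $-\mathrm{id}$ meet in a single point, and their union is not flat. Theorem~\ref{thm:A} gives an independent proof that $(*)$ implies ampleness.
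\end{rem}

\section{Criteria for ampleness}

Set $e:=1+\sum_R(e_R-1)$. If $\nu(c)=0$, then $R\cdot c\ge0$ for all $R$, and hence $\ram_K\cdot c\le e\,m_K(c)$. In this case Theorem~\ref{thm:estimate} gives
\begin{equation}\label{eq:compare}
0\ \le\ \frac1e\,\min_{U^K\ne0}\ram_K\cdot c\ \le\ \delta_U(c)\ \le\ \min_{U^K\ne0}\ram_K\cdot c.
\end{equation}
For $\gamma\in\overline{NE}(Y)$, let $G(\gamma)$ be the subgroup generated by the $I_R$ with $R\cdot\gamma>0$.

\begin{thm}\label{thm:isotypic}
Assume that all components are nef, and let $U$ be an irreducible representation of $G$. Then $\sE_U$ is nef, and the following are equivalent.
\begin{enumerate}
\item The bundle $\sE_U$ is ample.
\item The divisor $\ram_K$ is ample for every subgroup $K$ with $U^K\ne0$.
\item We have $U^{G(\gamma)}=0$ for every non-zero $\gamma\in\overline{NE}(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
The inequalities \eqref{eq:compare} hold for all test curves. Apply Fact~\ref{fact:barton} to $f^*\sE_U$ and to the finitely many line bundles $\sO_Y(\ram_K)$. This gives nefness and the equivalence of (1) and (2). Since the components are nef, $\ram_K\cdot\gamma=0$ if and only if $G(\gamma)\subset K$. Kleiman's criterion then shows that (2) and (3) are equivalent.
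\end{proof}

\begin{cor}\label{cor:closure}
Assume that all components are nef. Let $G'\subset G$ be a proper subgroup, and let $f':Y/G'\to X$ be the associated covering, which need not be Galois. Then $\sE_{f'}$ is nef, and the following are equivalent.
\begin{enumerate}
\item The bundle $\sE_{f'}$ is ample.
\item The divisor $\ram_K$ is ample for every subgroup $K$ that is not transitive on $G/G'$.
\item The group $G(\gamma)$ is transitive on $G/G'$ for every non-zero $\gamma\in\overline{NE}(Y)$.
\end{enumerate}
The case $G'=1$ is Theorem~\ref{thm:A}.
\end{cor}

\begin{proof}
Write $\sA_U=U\otimes\sB_U$. Then $f'_*\sO_{Y/G'}=\bigoplus_UU^{G'}\otimes\sB_U$. So $\sE_{f'}$ is nef, and it is ample if and only if $\sE_U$ is ample for all non-trivial $U$ with $U^{G'}\ne0$. The number of $K$-orbits on $G/G'$ is $\sum_U\dim U^K\cdot\dim U^{G'}$. Hence $K$ is intransitive if and only if $U^K\ne0$ for one of these representations. Now apply Theorem~\ref{thm:isotypic}.
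\end{proof}

Without any assumption on the components, we have the following.

\begin{cor}\label{cor:general}
Let $N\subset Y$ be the union of the components that are not nef, and let $A$ be an ample divisor on $Y$. Then $\sE_f$ is ample if and only if both of the following hold.
\begin{enumerate}
\item The restriction $f^*\sE_f|_N$ is ample.
\item There is an $\varepsilon>0$ such that $\ram_K\cdot C\ge\varepsilon A\cdot C$ for all proper subgroups $K\subset G$ and all irreducible curves $C\not\subset N$.
\end{enumerate}
\end{cor}

\begin{proof}
Test curves that do not map into $N$ satisfy $\nu(c)=0$, and thus \eqref{eq:compare}. A subgroup $K$ is proper if and only if $U^K\ne0$ for some non-trivial $U$. The claim follows from Fact~\ref{fact:barton}, applied on $Y$ and on $N$.
\end{proof}

\begin{ex}
For the covering $(\bP_1)^n\to\bP_n$ with group $S_n$, the components are the diagonals $R_{ij}$. They are nef, but not big when $n\ge3$. A non-zero class $\gamma$ has positive degree on some factor, say the $i$th. Then $R_{ij}\cdot\gamma>0$ for all $j\ne i$, and the transpositions $(ij)$ generate $S_n$. So Theorem~\ref{thm:A} detects the ampleness of $\sE_f$, known here from \cite{Laz80}, although $(*)$ fails.
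\end{ex}

\part*{Splitting of the associated bundle}

\section{Coverings that come from reflection groups}\label{sec:split}

\subsection{Setup and statement of result}

Positivity enters this section only through the following observation.

\begin{prop}\label{prop:lefschetz}
Assume that $G$ is generated by the inertia groups of the ample components. If $n\ge3$, or if $n=2$ and $\rho(Y)=\rho(X)$, then $G$ acts trivially on $\Pic(Y)$.
\end{prop}

\begin{proof}
Let $R$ be an ample component, $s\in I_R$ and $L\in\Pic(Y)$. The line bundle $L'=s^*L\otimes L^{-1}$ is trivial on the smooth ample divisor $R$. If $n\ge3$, then $\Pic(Y)\to\Pic(R)$ is injective by the Lefschetz theorem, so $L'$ is trivial.

If $n=2$ and $\rho(Y)=\rho(X)$, then $G$ acts trivially on numerical classes. Thus $L'$ is numerically trivial, and it is given by a unitary character of $\pi_1(Y)$. This character is trivial on $\pi_1(R)$, which surjects onto $\pi_1(Y)$. Again, $L'$ is trivial.
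\end{proof}

\begin{notation}
Let $L_1,\dots,L_r$ be the distinct isomorphism classes among the line bundles $\sO_Y(R)$. We say that $R$ has \emph{type} $j$ if $\sO_Y(R)\cong L_j$, and we fix a section $\sigma_R\in H^0(Y,L_j)$ with divisor $R$. For $a\in\bZ^r$, set $L^a:=\bigotimes_jL_j^{a_j}$. Let
\[
\pi:P:=\Spec_Y\bigoplus_{a\in\bZ^r}L^a\longrightarrow Y
\]
be the associated principal bundle under $T=(\bC^*)^r$. Sections of $L^a$ are the functions of weight $a$ on $P$.

Let $V_j$ be the dual of the span of the $\sigma_R$ of type $j$. Set $V=\bigoplus V_j$, and let $T$ act on $V_j$ through its $j$th coordinate. Evaluation of sections gives a $T$-equivariant morphism $\phi:P\to V$.
\end{notation}

\begin{thm}\label{thm:structure}
Assume that $f$ has no non-trivial \'etale subcovering, and that $gR$ is linearly equivalent to $R$ for all components $R$ and all $g\in G$. Then there are finite reflection groups $W_j\subset\GL(V_j)$, and an action of $W=\prod W_j$ on $P$ that commutes with $T$, with the following properties.
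\begin{enumerate}
\item Set $Z:=W\cap T$. The induced action on $Y$ identifies $W/Z$ with $G$, and $P/W\to X$ is a principal $T/Z$-bundle.
\item The map $\phi$ is $W$-equivariant and induces an isomorphism $P\cong(P/W)\times_{V/W}V$.
\item Let $\Lambda\subset\bZ^r$ be the lattice of characters of $T/Z$. For $a\in\Lambda$, the bundle $L^a$ descends to a line bundle $M_a$ on $X$, and
\[
\sE_f\cong\bigoplus_{0\ne a\in\Lambda\cap\bN^r}M_a^{\oplus h_a},\qquad\text{where}\quad\sum_{a\in\bN^r}h_at^a=\prod_{j,i}\frac{1-t_j^{d_{ji}}}{1-t_j}
\]
and the $d_{ji}$ are the degrees of $W_j$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:split}
Under the assumptions of Proposition~\ref{prop:lefschetz}, the bundle $\sE_f$ is a direct sum of line bundles. Moreover, $G\cong W/Z$, and $f$ is Zariski-locally on $X$ a pull-back of $V/Z\to V/W$. If all components are ample, then so are all summands of $\sE_f$. In particular, Theorem~\ref{thm:B} holds.
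\end{cor}

\begin{proof}
Theorem~\ref{thm:structure} applies. It gives
\[
Y\times_X(P/W)=P/Z=(P/W)\times_{V/W}V/Z.
\]
Restricting to Zariski-local sections of $P/W\to X$ yields the local description of $f$. If the $L_j$ are ample, then $f^*M_a=L^a$ is ample for $0\ne a\in\Lambda\cap\bN^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

\subsubsection*{Step 1: Lifting the inertia groups}
Let $\widetilde G$ be the group of $T$-equivariant automorphisms of $P$ that induce an element of $G$ on $Y$. Since $Y$ is projective and $g^*L_j\cong L_j$ for all $g$ and $j$, there is a central extension
\[
1\to T\to\widetilde G\to G\to1.
\]
The group $\widetilde G$ permutes the lines $\bC\sigma_R$ of each type. It therefore acts on each $V_j$, and $\phi$ is equivariant.

A lift of an element of $I_R$ acts on $\pi^{-1}(R)$ through a morphism $R\to T$, which is constant. So exactly one lift fixes $\pi^{-1}(R)$ pointwise. These lifts form a group $\widetilde I_R\cong I_R$, and $w\widetilde I_Rw^{-1}=\widetilde I_{wR}$ for $w\in\widetilde G$. Let $W$ be the group generated by all $\widetilde I_R$. It surjects onto $G$, with kernel $Z=W\cap T$.

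Let $s\in\widetilde I_R$. For a function $h$ on an $s$-invariant open subset of $P$, the difference $h-sh$ vanishes along $\pi^{-1}(R)$. Hence
\[
\partial_{R,s}h:=(h-sh)/\sigma_R
\]
is regular. If $h$ is a section of $L^a$ and $R$ has type $j$, then $\partial_{R,s}h$ is a section of $L^a\otimes L_j^{-1}$. The group $\widetilde I_R$ acts on the line $\bC\sigma_R$ as it acts on the conormal bundle of $\pi^{-1}(R)$, that is, faithfully.

\subsubsection*{Step 2: The lifts are reflections}
Let $R$ have type $j$, and let $1\ne s\in\widetilde I_R$. The operator $\partial_{R,s}$ maps $V_j^*$ to the constants, and it does not annihilate $\sigma_R$. Thus $(1-s)V_j^*=\bC\sigma_R$, and $s$ is a reflection on $V_j$.

Let $R'$ have type $k\ne j$, and let $1\ne s'\in\widetilde I_{R'}$. We claim that
\begin{equation}\label{eq:cross}
s'\sigma_R=\sigma_R\quad\text{and}\quad s\sigma_{R'}=\sigma_{R'}.
\end{equation}
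Since $L_j\not\cong L_k$, the bundles $L_j\otimes L_k^{-1}$ and $L_k\otimes L_j^{-1}$ cannot both have sections. By symmetry, we may assume that the first has none. Then $\partial_{R',s'}\sigma_R=0$, which is the first equation.

It follows that $s'R=R$, so $s'$ normalizes $\widetilde I_R$. It even centralizes $\widetilde I_R$, because this group acts faithfully on $\bC\sigma_R$. Therefore $s$ preserves the line $(1-s')V_k^*=\bC\sigma_{R'}$. Now $(1-s)\sigma_{R'}$ is a scalar multiple of $\sigma_{R'}$ that vanishes along $R\ne R'$, so it is zero. This proves \eqref{eq:cross}.

Thus $s$ acts trivially on all $V_k$ with $k\ne j$. The image of $W$ in $\GL(V)$ is therefore a product of groups $W_j\subset\GL(V_j)$ generated by reflections.

\subsubsection*{Step 3: The group $W$ is finite and acts faithfully on $V$}
The determinant of a generator of $W$ on $V_j$ is a $|G|$th root of unity, and so the same holds for every element of $W$. The elements of $Z$ act on $V_j$ by scalars. Hence $Z$ is finite, and so is $W$.

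Let $W_0$ be the kernel of $W\to\GL(V)$, and suppose that $W_0\ne1$. Since $T$ acts faithfully on $V$, the group $W_0$ injects into $G$. Choose a line bundle $A$ on $X$ such that $f^*A$ is very ample. The group $W$ acts on $H^0(Y,L^a\otimes f^*A)$ for each $a\in\bZ^r$. Let $S_a$ be the sum of the non-trivial $W_0$-isotypic parts of this space. It is $W$-stable, because $W_0$ is normal. Also $S_0\ne0$, because $W_0$ acts non-trivially on $Y$.

Among the $a$ with $S_a\ne0$, choose one for which $L^a\otimes f^*A$ has minimal degree with respect to a fixed polarization. This is possible since these degrees are non-negative integers. Let $s\in\widetilde I_R$, where $R$ has type $j$, and define $a'$ by $L^{a'}=L^a\otimes L_j^{-1}$. As $W_0$ fixes $\sigma_R$, the operator $\partial_{R,s}$ maps $S_a$ into $S_{a'}$, which is zero by minimality. So all generators of $W$ act trivially on $S_a$, contrary to the definition of $S_a$. We conclude that $W=\prod W_j$.

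\subsubsection*{Step 4: Descent}
For $a\in\Lambda$, the group $G=W/Z$ acts on $L^a$. If $y\in Y$, then $G_y$ is generated by the $I_R$ with $y\in R$, and these groups act trivially on the fiber $L^a|_y$. By averaging, $L^a$ has $G$-invariant local generators near every orbit. Hence $M_a:=(f_*L^a)^G$ is a line bundle with $f^*M_a=L^a$, and $M_a\otimes M_b=M_{a+b}$. For $a\notin\Lambda$, the sheaf $f_*L^a$ has no $Z$-invariants. Thus
\[
P/W=\Spec_X\bigoplus_{a\in\Lambda}M_a
\]
is a principal $T/Z$-bundle over $X$, and $P/Z=Y\times_X(P/W)$. This proves (1). In particular, $P/W$ is smooth, so $P\to P/W$ is flat of degree $|W|$.

\subsubsection*{Step 5: The cartesian square}
Both $P$ and $(P/W)\times_{V/W}V$ are finite and flat of degree $|W|$ over $P/W$. To prove (2), it suffices to compare their fibers. Fix a point of $P/W$, and let $B'$ be the algebra of functions on its scheme-theoretic fiber in $P$. Let $\mathfrak m\subset\bC[V]^W$ be the ideal of its image in $V/W$, and set $B=\bC[V]/\mathfrak m\bC[V]$. We need only show that $\phi^*:B\to B'$ is injective.

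By Step 2, the operators $\partial_{R,s}$ also act on $\bC[V]$, where they lower the degree. On both $P$ and $V$ they are linear over the $W$-invariant functions. So they act on $B$ and $B'$, and they commute with $\phi^*$.

Suppose that $h\in\bC[V]$ represents a non-zero element of the kernel, and that its degree is minimal with this property. Then $\partial_{R,s}h$ lies in the kernel and has smaller degree, so it vanishes in $B$. Thus $h-sh=\sigma_R\,\partial_{R,s}h$ vanishes in $B$ for all generators $s$ of $W$. The class of $h$ therefore lies in $B^W=\bC$. But non-zero constants are not in the kernel. This proves (2).

\subsubsection*{Step 6: End of proof}
By Fact~\ref{fact:refl}, applied to each $W_j$, the $\bC[V]^W$-module $\bC[V]$ has a multi-homogeneous basis with $h_a$ elements of multi-degree $a$. By (2), these elements form a homogeneous basis of $\bigoplus_{a\in\bZ^r}f_*L^a$ over $\bigoplus_{b\in\Lambda}M_b$. Taking the part of weight zero gives
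\[
f_*\sO_Y\cong\bigoplus_{a\in\Lambda\cap\bN^r}M_{-a}^{\oplus h_a}.
\]
The summand with $a=0$ is $\sO_X$, and (3) follows. \qed

\section{Examples}

\subsection{The nefness assumption}

\begin{ex}\label{ex:nonnef}
There is a Galois covering of smooth surfaces such that $\ram_K$ is ample for every proper subgroup $K$, but $\sE_f$ is not ample.

Let $X$ be the blow-up of a point $o\in\bP_2$, with exceptional curve $E$. Let $H$ be the pull-back of a line $\{\ell=0\}$ that avoids $o$. Take two general cubic forms $a_1,a_2$ that are singular at $o$, with strict transforms $D_1,D_2\in|3H-2E|$. The divisor $E+D_1+D_2$ has simple normal crossings. Let $Y$ be the normalization of $X$ in $\bC(X)(u_1,u_2)$, where $u_i^3=a_i/\ell^3$. Then $G=(\bZ/3)^2$, and
\[
\operatorname{div}(u_i^3)=D_i+2E-3H.
\]
The inertia groups over $D_1$, $D_2$ and $E$ are the two factors of $G$ and the diagonal. Any two of them are complementary. So $f$ has the form $(x,y)\mapsto(x^3,y^3)$ over each crossing, and $Y$ is smooth.

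A proper subgroup $K$ contains at most one of the three inertia groups. Hence $\ram_K$ is $\frac23$ times the pull-back of the sum of at least two of the curves $D_1,D_2,E$. These sums have classes $3H-E$, $6H-4E$ and $6H-3E$, all of which are ample. On the other hand, the eigensheaf of $f_*\sO_Y$ that contains $u_1$ as a rational section is $\sO_X(-H)$. So $\sE_f$ has the non-ample summand $\sO_X(H)$.
\end{ex}

\subsection{The bound on the dimension}

\begin{ex}\label{ex:surface}
There is an $S_3$-covering of smooth surfaces that satisfies $(*)$, but for which $\sE_f$ is not a sum of line bundles.

Let $X$ be an abelian surface whose N\'eron--Severi group is generated by a very ample line bundle $A$. Fix $0\ne\xi\in H^1(X,\sO_X)$. For $t\in\bC$, let $\sF_t$ be the extension of $\sO_X$ by $\sO_X$ with class $t\xi$. The bundles $\Sym^3\sF_t\otimes A$ have no higher cohomology. A general section $\sigma_0$ of $\Sym^3\sF_0\otimes A=A^{\oplus4}$ therefore extends to a family $\sigma_t$ of sections, which vanish nowhere for small $t$. Regard $\sigma_t$ as a family of binary cubic forms over $X$. Let $f_t:Y_t\to X$ be the $S_3$-covering that parametrizes ordered triples of roots. Its ramification is supported on the three divisors $R_{ij}$ where two roots agree.

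The section $\sigma_0$ defines a finite map $X\to\bP_3$, and $Y_0$ is the pull-back of $(\bP_1)^3\to\bP_3$. By Kleiman's transversality theorem, $Y_0$ and the $R_{ij}$ are smooth. The surface $Y_0$ is connected, since $\sE_{f_0}$ is the pull-back of an ample bundle under a finite map.

No curve $D\subset X$ maps into a line of $\bP_3$, because $D$ is numerically a positive multiple of $A$ and so $h^0(A(-D))\le1$. The fibers of the projections $(\bP_1)^3\to(\bP_1)^2$ map to lines of $\bP_3$. Hence the three maps $Y_0\to(\bP_1)^2$ are finite. The $R_{ij}$ are the preimages of the diagonal, so they are ample, and therefore irreducible. Smoothness, connectedness and ampleness persist for small $t$. Thus $f_t$ satisfies $(*)$.

The intermediate triple covering is the divisor $\{\sigma_t=0\}\subset\bP(\sF_t)$. Since $\det\sF_t$ is trivial, its associated bundle is $\sF_t\otimes A$. For $t\ne0$, this is an indecomposable direct summand of $\sE_{f_t}$ of rank two. By the Krull--Schmidt theorem, $\sE_{f_t}$ is not a sum of line bundles.
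\end{ex}

\appendix

\section{Coverings that are not Galois}\label{sec:app}

\subsection{A criterion for arbitrary coverings}

Let $f:Y\to X$ be any covering of projective manifolds, of degree $d\ge2$. A point of $\bP(\sE_f)$ over $x\in X$ is a line $\bC a$ of trace-free elements in the algebra of the scheme-theoretic fiber $f^{-1}(x)$. Let $Q\subset\bP(\sE_f)$ be the closed subset where $a^2=0$. It lies over the branch locus. For globally generated $\sE_f$ on a surface, a criterion related to the following one was noted in \cite[Sect.~1]{PS00}.

\begin{thm}\label{thm:arbitrary}
The bundle $\sE_f$ is nef if and only if $\sO(1)|_Q$ is nef. It is ample if and only if $\sO(1)|_Q$ is ample and $C\times_XY$ is connected for every test curve $c:C\to X$.
\end{thm}

\begin{proof}
If $C\times_XY$ is disconnected, then $c^*\sE_f^*$ has a non-zero section. So the conditions are necessary.

For sufficiency, let $Q'\supset Q$ be the locus where $a$ is nilpotent. A test curve in $\bP(\sE_f)$ that is not contained in a fiber is given by a test curve $c:C\to X$, the pull-back $M$ of $\sO(1)$, and a nowhere vanishing section $u$ of $M\otimes c^*\sE_f^*$.

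Suppose that the curve lies in $Q'$, and let $k<d$ be maximal with $u^k\ne0$. Then $u^k$ has square zero. After removing its zeros, it defines a curve in $Q$ over $c$ on which $\sO(1)$ has degree at most $k\deg M$. Hence $\sO(1)|_{Q'}$ is nef if $\sO(1)|_Q$ is nef. Similarly, let $A$ be the pull-back of an ample divisor on $X$. If $\sO(1)-\varepsilon A$ is nef on $Q$ for some $\varepsilon>0$, then $\sO(1)-\frac{\varepsilon}{d}A$ is nef on $Q'$. As $\sO(1)$ is relatively ample, $\sO(1)|_{Q'}$ is ample whenever $\sO(1)|_Q$ is.

The traces of $a^k$, for $2\le k\le d$, are sections of $\sO(k)$ whose common zero set is $Q'$. So the base locus of $\sO(d!)$ lies in $Q'$. This proves the assertion on nefness.

Now assume that $\sO(1)|_Q$ is ample. A line bundle that is ample on its base locus is semiample, by the Zariski--Fujita theorem \cite[Rem.~2.1.32]{Laz04}. So if $\sO(1)$ is not ample, then it has degree zero on some test curve $(c,M,u)$. This curve does not lie in $Q'$, so some power of $M$ has a section, and $M$ is torsion. After an \'etale covering of $C$, we may assume that $M$ is trivial. Then $u$ is a non-nilpotent function on $C\times_XY$ of trace zero. On a connected projective scheme, every function is the sum of a constant and a nilpotent function. Hence $C\times_XY$ is disconnected.
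\end{proof}

\subsection{Coverings of small degree}

\begin{cor}\label{cor:triple}
If $d\le3$, then $\sE_f$ is ample if and only if the ramification divisor $\ram$ is ample.
\end{cor}

\begin{proof}
The fibers of $f$ are Gorenstein. The socle of the fiber algebra at $y\in Y$ is a line, dual to $\omega_{Y/X}|_y$. Its trace-free part defines a morphism $\iota:Y\to\bP(\sE_f)$ over $X$ with $\iota^*\sO(1)=\sO_Y(\ram)$, see \cite{CE96}. Since $\iota$ is finite, ampleness of $\sE_f$ implies that of $\ram$.

Conversely, let $\ram$ be ample. A non-reduced fiber has exactly one non-reduced point, with algebra $\bC[z]/(z^2)$ or $\bC[z]/(z^3)$. Its elements of square zero form the socle at that point. So $Q\subset\iota(Y)$, and $\sO(1)|_Q$ is ample. If some $C\times_XY$ were disconnected, then one of its connected components would have degree one over $C$. Its image would be a curve in $Y$ disjoint from $\ram$, which is impossible. Now apply Theorem~\ref{thm:arbitrary}.
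\end{proof}

In particular, no triple covering can show that the Galois assumption in \cite[Thm.~1.1]{AKP08} is needed. Indeed, the triple covering quoted in \cite[Ex.~6.9]{AKP08} has non-ample ramification divisor \cite[Sect.~4]{PS04}. The assumption is needed in degree four.

\begin{ex}\label{ex:quartic}
Let $b(x,y,z)$ be a general quartic form in the ideal $(x,y)^2$, and let $\overline Y\subset\bP_3$ be the surface
\[
(w^2-z^2)^2+x^3w+b(x,y,z)=0.
\]
It has ordinary double points at $(x:y:z:w)=(0:0:1:\pm1)$, and it is smooth elsewhere by Bertini's theorem. Blowing up the two points gives a K3 surface $Y$ with exceptional conics $E_\pm$. Let $X$ be the blow-up of $(0:0:1)\in\bP_2$, with exceptional curve $E$. The ideal $(x,y)$ generates $\sO_Y(-E_+-E_-)$. So the projection from $(0:0:0:1)$ induces a covering $f:Y\to X$ of degree four with $f^*E=E_++E_-$.

The ramification divisor is linearly equivalent to $-f^*K_X$, hence ample. It does not contain $E_\pm$. Its support is therefore the strict transform of $\overline Y\cap S$, where $S$ is the irreducible cubic surface $4w(w^2-z^2)+x^3=0$. The surface $S$ does not depend on $b$. As $b$ varies, the curves $\overline Y\cap S$ move in a linear system on $S$ that has finite base locus and defines a generically finite map. So $\overline Y\cap S$ is irreducible, by Bertini's theorem.

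Since $X$ is simply connected, $f$ satisfies $(*)$. But $f^{-1}(E)$ is disconnected, so $\sE_f$ is not ample.
\end{ex}

\end{document}
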